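\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\F}{\mathbb{F}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}

\title{Galois orbits in general position: existence in all degrees and density}
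\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14G15; Secondary 14N05, 11G25, 14H40, 60B20}
\keywords{hypersurface, finite field, Galois orbit, Hilbert function, random matrix}

\begin{document}

\begin{abstract}
Asgarli, Love, and Yip showed that, given a finite separable extension $L/K$ and a degree $d$, some point of $\mathbb{P}^n(L)$ imposes the expected number of conditions on degree $d$ forms over $K$. We prove that a single point does so for all $d$ at once, and that it suffices for $L/K$ to be simple. The proof needs no computer search. We also prove their conjecture that, for $m=\binom{n+d}{n}$, the proportion of points of $\mathbb{P}^n(\mathbb{F}_{q^m})$ lying on no degree $d$ hypersurface over $\mathbb{F}_q$ tends to $\prod_{i\geq1}(1-q^{-i})$ as $n,d\to\infty$. More generally, the dimension of the space of forms vanishing at a random point of $\mathbb{P}^n(\mathbb{F}_{q^r})$ is asymptotically distributed like the nullity of a random matrix. This holds as $n\to\infty$, uniformly in $q,d,r$, and for $n=2$ as $r\to\infty$, uniformly in $q,d$.
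\end{abstract}

\maketitle

\section{Introduction}

Let $L/K$ be a field extension of finite degree $r$, and let $n\geq1$. We write $S_d$ for the space of degree $d$ forms in $K[x_0,\ldots,x_n]$ and $m_d=\binom{n+d}{n}$ for its dimension. A point $P\in\bP^n(L)$, with a choice of coordinates, gives a $K$-linear evaluation map $\ev_d\colon S_d\to L$. Denote its kernel by $I_d(P)$ and put $h_d(P)=\dim_K I_d(P)$. Then $h_d(P)\geq\max(m_d-r,0)$, with equality exactly when $\ev_d$ has maximal rank. Equality is always attained in the separable case \cite[Theorem 1.2]{ALY}.

\begin{theorem}[Asgarli--Love--Yip]\label{thm:ALY}
If $L/K$ is separable, then for each $n,d\geq1$ some $P\in\bP^n(L)$ satisfies $h_d(P)=\max(m_d-r,0)$.
\end{theorem}

The case $r=m_d$, $|K|>2$ is due to Asgarli, Ghioca, and Reichstein \cite{AGR}. Over finite fields, the case $d=2$, $r\geq m_2$ concerns the max-span Sidon spaces of Roth, Raviv, and Tamo \cite{RRT}.

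The point in Theorem~\ref{thm:ALY} depends on $d$, whereas $r$ general points over an algebraically closed field have maximal rank in every degree. Our first result shows that this can be achieved by one $L$-point.

\begin{theorem}\label{thm:main}
Let $L/K$ be a simple extension of degree $r$, separable or not. For every $n\geq1$ there is a point $P\in\bP^n(L)$ such that
\begin{equation}\label{eq:generic}
h_d(P)=\max(m_d-r,0)\qquad\text{for all }d\geq0.
\end{equation}
\end{theorem}

The hypothesis on $L/K$ cannot be weakened, since \eqref{eq:generic} with $n=1$ and $d=r-1$ produces a primitive element. The proof of Theorem~\ref{thm:ALY} leaves finitely many cases to a computer, in fields as large as $\F_{2^{82251}}$. Our proof uses neither that theorem nor a computer.

\subsection{The proportion of points in general position}

Let $K=\F_q$, $L=\F_{q^r}$, $d\geq 1$, and $m=m_d$. Let $\mu_k$ be the proportion of $P\in\bP^n(L)$ with $h_d(P)=k$, and let $\nu_k$ be the proportion of linear maps $\F_q^m\to\F_q^r$ with nullity $k$. Put $\eta_j=\prod_{i=1}^j(1-q^{-i})$ for $0\leq j\leq\infty$. The classical count of matrices by rank reads
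\begin{equation}\label{eq:nu}
\nu_k=q^{-kl}\frac{\eta_m\eta_r}{\eta_k\eta_l\eta_{m-k}},\qquad l=k-m+r,\quad \max(m-r,0)\leq k\leq m.
\end{equation}
We compare the two distributions using
\[
\delta(q,n,d,r)=\sum_{k\geq0}|\mu_k-\nu_k|.
\]
The regime $q\to\infty$ is studied in \cite[Proposition 8.1]{ALY}. For fixed $q$ and $r=m$, \cite[Conjecture 8.2]{ALY} predicts that $\mu_0\to\eta_\infty$ as $n,d\to\infty$. We determine the whole distribution, for every $r$, and without requiring $d$ to grow.

\begin{theorem}\label{thm:large-n}
There is an absolute constant $n_0$ such that for all $n\geq n_0$, all prime powers $q$, and all $d,r\geq1$,
\[
\delta(q,n,d,r)\leq q^{-\min(n^2,\,n+r)/250}.
\]
In particular, \cite[Conjecture 8.2]{ALY} is true.
\end{theorem}

The numerical example reported in \cite{ALY} has $n=2$, which the conjecture does not cover. A different argument gives the same law there.

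\begin{theorem}\label{thm:plane}
As $r\to\infty$, we have $\delta(q,2,d,r)\to0$ uniformly in $q$ and $d$. In particular, for fixed $q$, the proportion of points of $\bP^2(\F_{q^{m_d}})$ on no degree $d$ curve over $\F_q$ tends to $\eta_\infty$ as $d\to\infty$.
\end{theorem}

We do not prove convergence for fixed $n\geq3$. In that case Proposition~\ref{prop:fixed} gives the law up to an error of $64q^{-\binom{n-1}{2}}$.

\subsection{Proof outline}

Over infinite fields we follow \cite{AGR,ALY} in showing that a determinant is not identically zero. To allow inseparability, we degenerate $L\otimes_K\overline K$ to $\overline K[t]/(t^r)$.

Over finite fields we use three methods. The first combines the incidence count and the count of components from \cite[Sections 4 and 5]{ALY}, in two consecutive degrees at once. In the critical case $q=2$, $r=m_d$, we supplement it with an explicit family of pencils and the Cauchy--Schwarz inequality.

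The second is the method of moments, familiar from the study of random cokernels (see for example \cite{Wood}). The $k$-th moment of $q^{h_d(P)}$ counts points on intersections of $k$ hypersurfaces. Degenerate intersections can dominate this count, so we stop a sequence of forms as soon as its ideal fails to be prime. This extends the three-term inequality \cite[Lemma 6.7]{ALY} to any order. A variant of Poonen's decoupling of derivatives \cite[Lemma 2.6]{Poonen} shows that we rarely have to stop.

The third method treats the plane, where too few moments are available. We pass a curve $C$ of degree $d+1$ through the Galois orbit $Z$ of $P$. Then $h_d(P)$ depends only on the class of $Z$ in $\Pic(C)$. The degree of $Z$ exceeds the genus of $C$ by about $2d$, which is enough for the Riemann hypothesis to make this class nearly uniform. We then count line bundles on all such curves together by pushing them forward to $\bP^1$.

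\medskip

\textbf{Organization of the paper.}
Section~\ref{sec:infinite} treats infinite fields, and Section~\ref{sec:setup} collects estimates over finite fields. Sections~\ref{sec:first}, \ref{sec:second}, and~\ref{sec:third} complete the proofs of Theorems~\ref{thm:main}, \ref{thm:large-n}, and~\ref{thm:plane}, respectively. Section~\ref{sec:fixed} discusses fixed $n\geq3$.

\section{Proof for infinite fields}\label{sec:infinite}

A subset of $\ZZ_{\geq0}^n$ is a \emph{lower set} if it is closed under decreasing coordinates. Over $\mathbb{C}$, the following lemma is a consequence of a theorem of B\'erczi and Svendsen \cite{BS}. We need it in every characteristic. We use the fact that, over any algebraically closed field $k$, the Hilbert scheme of ideals of colength $r$ in $k[s,y]$ supported at the origin is irreducible. This is due to Brian\c{c}on in characteristic zero and to Premet \cite[Corollary 4.1]{Premet} in general.

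\begin{lemma}\label{lem:jet}
Let $k$ be algebraically closed and let $\Lambda\subset\ZZ_{\geq0}^n$ be a lower set of size $r$. There are $\xi_1,\ldots,\xi_n\in k[t]$ such that the monomials $\xi^\lambda$, $\lambda\in\Lambda$, form a basis of $k[t]/(t^r)$.
\end{lemma}

\begin{proof}
We induct on $n$, taking $\xi_1=t$ when $n=1$. For $n\geq2$, the slices $\Lambda_j=\{\lambda:(\lambda,j)\in\Lambda\}$ are lower sets of sizes $r_0\geq r_1\geq\cdots$. For each $j$, consider the condition on $\zeta\in(k[s]/(s^r))^{n-1}$ that the $\zeta^\lambda$, $\lambda\in\Lambda_j$, form a basis of $k[s]/(s^{r_j})$. It is open, and nonempty by induction. Choose polynomials $\zeta$ satisfying it for all $j$. Then the $r$ polynomials $\zeta(s)^\lambda y^j$, $(\lambda,j)\in\Lambda$, form a basis of
\[
k[s,y]/(s^{r_j}y^j:j\geq0)=\bigoplus_j y^j\,k[s]/(s^{r_j}).
\]
So the ideals $I$ for which these polynomials form a basis of $k[s,y]/I$ make up a nonempty open subset of the Hilbert scheme above. So do the ideals $I\not\subseteq(s,y)^2$, for which $k[s,y]/I\cong k[t]/(t^r)$. By irreducibility some $I$ lies in both subsets, and we take $\xi$ to be the image of $(\zeta(s),y)$.
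\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} when $K$ is infinite]
Order $\ZZ_{\geq0}^n$ by total degree, breaking ties arbitrarily, and let $\Lambda$ consist of the first $r$ elements. This is a lower set. If $\alpha\in L^n$ is such that the $\alpha^\lambda$, $\lambda\in\Lambda$, form a $K$-basis of $L$, then $P=[1:\alpha_1:\cdots:\alpha_n]$ satisfies \eqref{eq:generic}. This condition on $\alpha$ is the nonvanishing of a determinant, which is a polynomial on $L^n\cong K^{rn}$. As $K$ is infinite, it is enough to satisfy the same condition in $L\otimes_K k$, where $k=\overline K$.

Write $L=K[t]/(f)$ with $f$ monic, and put $f_c(t)=c^rf(t/c)$, so that $f_0=t^r$. Take $\xi$ from Lemma~\ref{lem:jet}. The determinant of the $\xi^\lambda$ in the basis $1,\ldots,t^{r-1}$ of $k[t]/(f_c)$ is a polynomial in $c$ that is nonzero at $c=0$. Hence it is nonzero at some $c\neq0$, and for this $c$ we have $k[t]/(f_c)\cong L\otimes_Kk$.
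\end{proof}

\section{Preliminaries for finite fields}\label{sec:setup}

For the rest of the paper $K=\F_q$ and $L=\F_Q$, where $Q=q^r$. When $n=1$, a primitive element proves Theorem~\ref{thm:main}, so we assume $n\geq2$.

Unless stated otherwise, $P$ is a uniformly random vector of $L^{n+1}$. Including the zero vector changes $\delta$ by at most $2Q^{-n-1}$. For a closed set $X\subseteq\bP^n$ defined over $L$, let $\rho(X)$ be the probability that $P$ lies on the affine cone over $X$.

\subsection{Bounds on the number of rational points}

Put
\[
\Delta(D)=(D-1)(D-2)Q^{-1/2}+5D^{13/3}Q^{-1}.
\]
By \cite{AP}, a geometrically irreducible plane curve $C$ of degree $D$ over a finite field $\F_Q$, singular or not, satisfies
\begin{equation}\label{eq:weil}
|\#C(\F_Q)-Q-1|\leq(D-1)(D-2)\sqrt Q.
\end{equation}

\begin{lemma}\label{lem:points}
Let $X\subset\bP^n$ be a closed set over $L$ of pure codimension $k\geq1$ and degree at most $D$.
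\begin{enumerate}[(a)]
\item We have $\rho(X)\leq DQ^{-k}$.
\item If $X$ is geometrically irreducible and $Q>2(n+1)D^2$, then $|Q^k\rho(X)-1|\leq\Delta(D)$.
\item If $X$ is a hypersurface irreducible over $L$, then $Q\rho(X)\leq1+\Delta(D)$. Here $\Delta(D)$ can be replaced by $Q^{-1}$ if $D=2$, and by $(D-1)(D-2)Q^{-1/2}$ if $n=2$ and $Q\geq D^2/4$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (a) and (b) are \cite[Lemma 2.1 and Theorem 7.1]{CM}, applied to the cone. In (c), if $X$ is geometrically reducible, then $Q\rho(X)\leq D^2/(4Q)$ by \cite[Lemma 2.3]{CM}, which implies all three bounds. Otherwise the first bound is \cite[Theorem 5.2]{CM} and the third follows from \eqref{eq:weil}. Finally, a geometrically irreducible quadric is a cone over a smooth quadric in $j\geq3$ variables. For it, $Q\rho(X)$ equals $1$ if $j$ is odd and $1\pm(Q-1)Q^{-j/2}$ if $j$ is even.
\end{proof}

\subsection{Bounds on the number of components}

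A hypersurface irreducible over $\F_q$ may split over $L$. We therefore work with the set $\cH_e$ of all $L$-irreducible components of degree $e$ hypersurfaces defined over $\F_q$.

The map $F\mapsto x_0^{e-\deg F}F$ is injective on irreducible forms of degree at most $e$. Also, a member of $\cH_e$ with minimal field of definition $\F_{q^s}$ has degree at most $e/s$. Hence
\begin{equation}\label{eq:He}
\#\cH_e\leq\frac{q^{m_e}-1}{q-1}+W_e,\qquad W_e=\sum_{s=2}^e\frac{q^{sm_{\lfloor e/s\rfloor}}-1}{q^s-1},
\end{equation}
where $W_e$ bounds the number of members not defined over $\F_q$. In the same way, $W_e$ bounds the number of degree $e$ hypersurfaces that are irreducible over $\F_q$ but geometrically reducible.

\begin{lemma}\label{lem:W}
We have $W_1=0$, $W_2\leq\frac43q^{2n}$, and $W_e\leq2q^{m_{e-1}}$ for $e\geq3$.
\end{lemma}

\begin{proof}
Let $f(x)=\binom{n+x}{n}-1$. The $s$-th term of $W_e$ is at most $(1-2^{-s})^{-1}q^{sf(\lfloor e/s\rfloor)}$. This settles $e\leq2$. It also gives $W_3\leq\frac43q^{2n}+\frac87q^{3n}\leq2q^{m_2}$, because $3n\leq m_2$.

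Let $e\geq4$. Since $f(x)/x$ is increasing for $x>0$, we have $sf(\lfloor e/s\rfloor)\leq2f(e/2)$. We claim that
\[
m_{e-1}-2f(e/2)\geq e(e-4)/4.
\]
Equality holds for $n=2$. Passing from $n$ to $n+1$ adds $\binom{n+e-1}{n+1}-2\binom{n+e/2}{n+1}$ to the left side, and this is nonnegative because $\prod_{i=0}^n\frac{e-1+i}{e/2+i}\geq\frac32\cdot\frac43=2$.

For $e\geq5$, the integer $sf(\lfloor e/s\rfloor)$ is therefore at most $m_{e-1}-e+3$, and $W_e\leq\frac43(e-1)2^{3-e}q^{m_{e-1}}\leq 2q^{m_{e-1}}$. For $e=4$ we get $W_4\leq\frac43q^{m_3}+\frac87q^{3n}+\frac{16}{15}q^{4n}\leq2q^{m_3}$, because $4n\leq m_3-2$.
\end{proof}

\subsection{Large degrees}

\begin{lemma}\label{lem:large-d}
If $d\geq r$, then $\delta(q,n,d,r)\leq10q^{-nr/2}$.
\end{lemma}

\begin{proof}
The proportion of points of $\bP^n(L)$ defined over a proper subfield is at most $2\sum_{s\leq r/2}q^{-n(r-s)}\leq4q^{-nr/2}$. Every other point has $r$ distinct conjugates. These impose independent conditions in degree $d$, so $\ev_d$ is onto. A random map $\F_q^m\to\F_q^r$ fails to be onto with probability at most $q^{r-m}$, and $m-r\geq nd-r\geq nr/2$.
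\end{proof}

\section{First method: counting components in two degrees}\label{sec:first}

In this section we prove Theorem~\ref{thm:main} for finite fields. If $r\leq n+1$, any point whose coordinates span $L$ will do. Otherwise, define $d\geq2$ by $m_{d-1}<r\leq m_d$, and put
\[
u=m_d-r\geq0,\qquad v=r-m_{d-1}\geq1.
\]
Injectivity of evaluation passes to lower degrees, and surjectivity passes to higher degrees. So it suffices to find $P$ with $\ev_{d-1}$ injective and $\ev_d$ surjective.

\subsection{Special cases}

Suppose that $n=2$ and $4\leq r\leq9$. Let $\alpha$ generate a normal basis of $L$, so that $\alpha$ has degree $r$ and nonzero trace, and take $P=[1:\alpha:\alpha^3]$. In degrees $1,2,3$ the monomials give the powers of $\alpha$ with exponents in
\[
\{0,1,3\},\qquad\{0,1,2,3,4,6\},\qquad\{0,1,\ldots,7,9\}.
\]
Both $\{0,\ldots,r-1\}$ and $\{0,\ldots,r-2,r\}$ give bases of $L$, the second because the trace is nonzero. Hence $P$ works. From now on we assume $r\geq10$ if $n=2$.

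If $v=1$, injectivity of $\ev_{d-1}$ already suffices. Indeed, scale $P$ so that $x_0=1$. The image $V$ of $\ev_{d-1}$ has dimension $r-1$ and lies in the image of $\ev_d$. If the two images were equal, $V$ would be stable under multiplication by the coordinates of $P$, hence a subfield of degree $r-1$. This is impossible as $r>2$.

\subsection{The main inequality}

Suppose that no suitable $P$ exists. If $P$ lies on no member of $\cH_{d-1}$, then $h_d(P)\geq u+1$ and every nonzero form in $I_d(P)$ is irreducible over $\F_q$. So $P$ lies on at least $(q^{u+1}-1)/(q-1)$ members of $\cH_d$.

Let $\Delta$ be the smallest error term allowed by Lemma~\ref{lem:points}(c) for $D=d$, and put $\omega_e=(q-1)W_e/q^{m_e}$. Averaging over $P$ and using \eqref{eq:He} gives
\begin{equation}\label{eq:key}
1\leq(1+\Delta)\left(\frac{1+\omega_{d-1}}{q^v(q-1)}+\frac{1+\omega_d}{q-q^{-u}}\right).
\end{equation}
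When $v=1$, every $P$ lies on a member of $\cH_{d-1}$, so the second fraction may be omitted.

By Lemma~\ref{lem:W}, we have $\omega_e\leq\frac1{12}$ if $n\geq3$. If $n=2$, then $\omega_2\leq\frac13$ and $\omega_e\leq\frac18$ for $e\neq2$. We always have $\Delta<\frac12$. If $v\geq2$, then $\Delta<\frac1{10}$, except that for $n\geq3$ and $d=3$ we only claim $\Delta<\frac15$. The extreme cases of these three bounds have $q=2$ and $(n,d,r)=(3,3,11)$, $(2,4,12)$, and $(3,3,12)$, where $\Delta<0.33$, $\Delta=\frac3{32}$, and $\Delta<0.18$.

Now let $R$ be the right side of \eqref{eq:key}, with the second fraction omitted if $v=1$.
\begin{enumerate}[(i)]
\item If $v=1$, then $R<\frac32\cdot\frac98\cdot\frac12<1$.
\item If $v\geq2$ and $q\geq3$, then $R<\frac65\cdot\frac43\left(\frac1{18}+\frac12\right)<1$.
\item Let $v\geq2$, $q=2$, and $u\geq1$, so that $d\geq4$ if $n=2$. Put $\sigma=2^{-v}+(2-2^{-u})^{-1}$. If $n\geq3$ and $d=3$, then $u+v\geq10$. Thus $\sigma\leq\max\left(\frac14+\frac{128}{255},\frac1{16}+\frac23\right)<0.76$ and $R<\frac65\cdot\frac{13}{12}\cdot0.76<1$. In all other cases $u+v\geq5$. Thus $\sigma\leq\max\left(\frac14+\frac8{15},\frac18+\frac23\right)<\frac45$ and $R<\frac{11}{10}\cdot\frac98\cdot\frac45<1$.
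\end{enumerate}
Each case contradicts \eqref{eq:key}. Only $q=2$, $u=0$ remains.

\subsection{The critical case}

Let $q=2$ and $Q=2^{m_d}$. Let $N(P)$ be the number of members of $\cH_d$ through $P$. We are assuming that $N(P)\geq1$ for all $P$. Put $\Gamma=Q-\#\cH_d$. The estimates below show that $\Gamma>0$, so
\begin{equation}\label{eq:excess}
0\leq\EE[N-1]\leq(1+\Delta)(1-\Gamma/Q)-1\leq\Delta-\Gamma/Q.
\end{equation}

If $d=2$, then $n\geq3$ and there are $b=2^{n+1}-1\geq15$ hyperplanes over $\F_2$. There are $Q-1-\binom b2$ irreducible hypersurfaces of degree at most $2$ over $\F_2$, and $W_2=b(b+2)/3$. Hence $\Gamma\geq b(b-7)/6>1=\Delta Q$, contradicting \eqref{eq:excess}.

Let $d\geq3$, $A=2^{m_{d-1}}$, and $B=2^{m_{d-2}}$. Choose six nonzero linear forms other than $x_0$. At least $6(A-1)-15(B-1)$ nonzero forms in $S_d$ are divisible by one of them, and only six of these have the shape $x_0^jF$ with $F$ irreducible. The rest can be subtracted from \eqref{eq:He}. As $W_d\leq2A$, this gives $\Gamma\geq4A-15B$.

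If $n=2$, then $A\geq8B$, so
\[
\Gamma>2A=2\cdot2^{(d+1)(d-2)/4}\sqrt Q\geq(d-1)(d-2)\sqrt Q=\Delta Q,
\]
a contradiction. If $n\geq3$, then $A\geq64B$ and $5d^{13/3}\leq\sqrt Q$, so
\begin{equation}\label{eq:n3}
\Gamma>3A,\qquad \Delta\leq(d^2-3d+3)Q^{-1/2}.
\end{equation}
For $n=3$ we have $3A/\sqrt Q=3\cdot2^{(d+1)(d+2)(d-3)/12}\geq d^2-3d+3$, which again contradicts \eqref{eq:excess}.

Finally, let $n\geq4$. We will bound $\EE[N-1]$ from below. Let $\Pi$ be the plane $x_3=\cdots=x_n=0$. For each of the $21$ flags $O\in\ell\subset\Pi$ over $\F_2$, choose coordinates on $\Pi$ with $O=[1:0:0]$ and $\ell=\{x_2=0\}$. Call $(F,G)\in S_d^2$ \emph{special} if, for one of these flags,
\[
G|_\Pi=x_2^d,\qquad F|_\ell=x_1^d,\qquad dF\text{ and }dG\text{ are independent at }O.
\]
The pair determines the flag. Given the first two conditions, $dG(O)$ is uniform in the span of $dx_3,\ldots,dx_n$, and $dF(O)$ is uniform in the span of $dx_2,\ldots,dx_n$. So the proportion $\gamma$ of special pairs satisfies
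\[
\gamma\geq21\cdot\tfrac9{16}\cdot2^{-\binom{d+2}2-d-1}.
\]

For a special pair, every geometric component of $X=\{F=G=0\}$ meets $\Pi$. It therefore contains $O$, where $X$ is smooth of codimension $2$. Thus $X$ is a geometrically irreducible, generically reduced complete intersection, and $(F,G)$ is a prime ideal over $\overline\F_2$. Likewise, every nonconstant factor of $F$ or $G$ vanishes at $O$, so $F$ and $G$ are geometrically irreducible. They define distinct members of $\cH_d$.

Let $N_2(P)$ count the special pairs vanishing at $P$, and write $h=h_d(P)$. Choosing $F$ and then $G$ shows that $N_2\leq2^h(N-1)$. Since $Q\geq2^{\binom{d+4}{4}}$, we have $\Delta(d^2)<0.1$, and Lemma~\ref{lem:points}(b) gives $\EE N_2\geq0.9\gamma$. A form of $S_d$ outside the span of $F$ and $G$ cuts $X$ properly, so Lemma~\ref{lem:points}(a) gives $\EE[2^hN_2]\leq4\,\EE N_2+\gamma d^3$. By Cauchy--Schwarz and \eqref{eq:excess},
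\[
(\EE N_2)^2\leq\EE[N-1]\,\EE[2^hN_2]\leq\Delta\,(4\,\EE N_2+\gamma d^3).
\]
Hence $\Delta\geq0.81\gamma/(d^3+4)$. Together with \eqref{eq:n3}, this yields
\[
9\cdot2^{\frac12\binom{d+4}4-\binom{d+2}2-d-1}\leq(d^3+4)(d^2-3d+3).
\]
For $d=3$ the left side exceeds $101$ and the right side is $93$. For $d\geq4$ the left side exceeds $2^{3d}$ and the right side is less than $d^5$. This contradiction completes the proof of Theorem~\ref{thm:main}.\qed

\section{Second method: truncated moments}\label{sec:second}

Now $d$ is arbitrary. Put $m=m_d$ and $w=\max(m-r,0)$. For integers $h\geq w$, define
\[
A_k(h)=q^{-kw}\prod_{i=0}^{k-1}(q^h-q^i).
\]
This is $q^{-kw}$ times the number of linearly independent $k$-tuples in $\F_q^h$. All implied constants in this section are absolute.

\subsection{From moments to distributions}

\begin{lemma}\label{lem:interp}
Let $M\geq1$ and $f\colon\ZZ_{\geq w}\to[-1,1]$. There are real numbers $c_0,\ldots,c_{M-1}$ with $\sum|c_k|\leq320$ such that
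\[
\Big|f(h)-\sum_{k<M}c_kA_k(h)\Big|\leq32q^{-\binom{M+1}2}A_M(h)\qquad\text{for all }h\geq w.
\]
\end{lemma}

\begin{proof}
View $f$ as a function of $x=q^{h-w}$, so that $A_k=\prod_{i<k}(x-q^{i-w})$. Take nodes $y_i=q^i$ for $i<k$, and let $y_k\geq q^k$ be a power of $q$. Since $|y_i-y_j|\geq q^{\max(i,j)}(1-q^{-|i-j|})$, the divided difference of $f$ satisfies
\[
|f[y_0,\ldots,y_k]|\leq\sum_j\prod_{i\neq j}|y_j-y_i|^{-1}\leq\eta_\infty^{-2}q^{-\binom{k+1}2}\sum_{j\geq0}q^{-\binom j2}\leq32q^{-\binom{k+1}2}.
\]
Consider the Newton polynomial $\Phi=\sum_{k<M}f[1,\ldots,q^k]\prod_{i<k}(x-q^i)$. It agrees with $f$ for $x<q^M$. For $x\geq q^M$ the difference is $f[1,\ldots,q^{M-1},x]\prod_{i<M}(x-q^i)$, and the product lies between $0$ and $A_M$.

It remains to expand $\Phi$ in the $A_k$. The identity $(x-q^i)A_j=A_{j+1}+(q^{j-w}-q^i)A_j$, for $j\leq i$, shows that the absolute values of the coefficients of $\prod_{i<k}(x-q^i)$ sum to at most $\prod_{i<k}(1+q^i)\leq5q^{\binom k2}$. Thus $\sum|c_k|\leq160\sum_{k\geq0} q^{-k}\leq320$.
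\end{proof}

Call $(F_1,\ldots,F_k)\in S_d^k$ \emph{good} if, for each $j\leq k$, the forms $F_1,\ldots,F_j$ generate a prime ideal of height $j$ over $\overline\F_q$.

\begin{proposition}\label{prop:compare}
Let $1\leq M<n$, and suppose that $Q>2(n+1)d^{2M}$. Let $\beta$ be the proportion of $M$-tuples that are not good. Then
\[
\delta(q,n,d,r)\leq64q^{-\binom{M+1}2}+O\big(\Delta(d^M)+d^M\beta\big).
\]
\end{proposition}

\begin{proof}
Let $G_k(P)$ be $q^{-kw}$ times the number of good $k$-tuples in $I_d(P)$, with $G_0=1$. Let $B_k(P)$ be $q^{-kw}$ times the number of linearly independent $k$-tuples in $I_d(P)$ that are not good, but whose first $k-1$ entries form a good tuple. With $h=h_d(P)$, we have
\begin{equation}\label{eq:extend}
G_{k+1}+B_{k+1}=q^{-w}(q^h-q^k)G_k.
\end{equation}

Put $\alpha=q^{m-w-r}\leq1$. A tuple counted by $B_k$ still defines a set of pure codimension $k$ and degree at most $d^k$, because its last entry lies outside the prime ideal generated by the others. Lemma~\ref{lem:points} therefore gives, for $k\leq M$,
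\begin{equation}\label{eq:moments}
\EE G_k=\alpha^k+O(\Delta(d^M)+\beta),\qquad\sum_{j=1}^M\EE B_j\leq d^M\beta.
\end{equation}
Let $h'$ be the nullity of a random linear map $\F_q^m\to\F_q^r$. Then $\EE A_k(h')$ is $\alpha^k$ times the proportion of $k$-tuples in $\F_q^m$ that are independent. Good tuples are independent, so $\EE A_k(h')=\alpha^k+O(\beta)$ and $\EE A_k(h')\leq1$.

Take $f$ and $c_k$ as in Lemma~\ref{lem:interp}. For $0\leq j\leq M$, put $R_j=f(h)-\sum_{k<j}c_kA_k(h)$. Put $\theta_j=R_j/A_j(h)$ if $j\leq h$, and $\theta_j=0$ otherwise. We claim that
\[
\theta_kG_k=c_kG_k+\theta_{k+1}(G_{k+1}+B_{k+1})\qquad(0\leq k<M).
\]
For $k<h$ this follows from \eqref{eq:extend}, and for $k>h$ all terms vanish. For $k=h$ we have $A_M(h)=0$, so $R_{k+1}=R_M=0$ and $\theta_k=c_k$. Summing over $k$ gives
\[
f(h)=\sum_{k<M}c_kG_k+\sum_{j=1}^M\theta_jB_j+\theta_MG_M.
\]
Here $|\theta_M|\leq32q^{-\binom{M+1}2}$. Also $\theta_j=O(1)$, since $A_j(h)\geq\eta_\infty A_k(h)$ for $k\leq j\leq h$.

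Take expectations using \eqref{eq:moments}, and apply Lemma~\ref{lem:interp} to $h'$. This bounds $|\EE f(h)-\EE f(h')|$ by the quantity in the statement. Now take the supremum over $f$. The contribution of the zero vector is absorbed in $\Delta(d^M)$.
\end{proof}

\subsection{Bounds on reducible intersections}

The bound in \cite[Section 6.1]{ALY} decouples derivatives using $p$-th powers, so it requires $d$ to exceed the characteristic. We split the variables into two groups instead.

\begin{lemma}\label{lem:bertini}
If $n$ exceeds an absolute constant, $d\geq2$, and $1\leq M\leq n/10$, then $d^M\beta\leq q^{-n^2/40}$.
\end{lemma}

\begin{proof}
We work over $\overline\F_q$. Let $\Sigma\subseteq\bA^{n+1}$ be the locus where the gradients of $F_1,\ldots,F_M$ are dependent. If $\Sigma$ has codimension at least $M+2$, then each cone $\{F_1=\cdots=F_j=0\}$ is a complete intersection that is regular in codimension one. It is then normal by Serre's criterion, and it is connected, so it is integral. Thus the tuple is good.

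Fix $j\leq M$. On $\bA^{M-1}\times\bA^{n+1}$, with coordinates $(\lambda_l)_{l\neq j}$ and $x$, and with $\lambda_j=1$, consider the polynomials
\[
E_i=\sum_l\lambda_l\,\partial F_l/\partial x_i,\qquad0\leq i<a:=\lceil n/2\rceil.
\]
They have degree at most $d$. Let $Y_i=\{E_0=\cdots=E_{i-1}=0\}$. The projections of the sets $Y_a$, for $j=1,\ldots,M$, cover $\Sigma$. So the tuple is good if each $Y_a$ has codimension at least $2M+1$.

Write $F_j=F+\sum_{i<a}x_iH_i$, where $F$ is uniform in $S_d$ and the $H_i$ are independent uniform forms of degree $d-1$ in $x_a,\ldots,x_n$. Then $F_j$ is uniform. Once $F$ and the other $F_l$ are fixed, $E_i$ is a fixed polynomial plus $H_i$. Reveal the $H_i$ in order. Say that step $i$ \emph{fails} if $Y_i$ and $Y_{i+1}$ have the same codimension $s$, with $s\leq2M$.

Suppose that $Y_i$ has codimension $s\leq2M$. By B\'ezout's theorem, applied to $s$ general combinations of its equations, $Y_i$ has at most $d^{2M}$ components of codimension $s$. On each of them, some $b=n+1-a-2M$ of the coordinates $x_a,\ldots,x_n$ are algebraically independent. There are at least $(b-1)(d-1)$ monomials of degree $d-1$ in these coordinates, so $E_i$ vanishes on the component with probability at most $q^{-(b-1)(d-1)}$. As $d\leq q^{d-1}$, the conditional probability that step $i$ fails is at most
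\[
q^{-(d-1)(\lfloor n/2\rfloor-4M)}\leq q^{-(d-1)(n-5)/10}.
\]
If $Y_a$ has codimension at most $2M$, then at least $a-2M\geq3n/10$ steps fail. Therefore
\[
d^M\beta\leq M2^aq^{(d-1)(n/10-3n(n-5)/100)},
\]
which is at most $q^{-n^2/40}$ for large $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:large-n}]
Put $T=\min(n^2,n+r)$. The map $\ev_1$ is a uniformly random linear map $\F_q^{n+1}\to L$. So $\delta\leq2Q^{-n-1}$ if $d=1$. If $r\leq n/2$, then $\ev_1$, and hence $\ev_d$, is onto except with probability at most $q^{-n/2}$. The same holds for a random linear map, so $\delta=O(q^{-T/3})$. The case $d\geq r$ is Lemma~\ref{lem:large-d}.

There remains the case $2\leq d<r$ and $r>n/2$, in which $n\leq T\leq3r$. Take $M=\lfloor\sqrt T/10\rfloor$. Then $d^M\leq r^{\sqrt r}$. So for large $n$, Proposition~\ref{prop:compare} applies and $\Delta(d^M)\leq Q^{-1/4}\leq q^{-T/12}$. Also $\binom{M+1}2\geq T/220$ for large $n$, and $d^M\beta\leq q^{-T/40}$ by Lemma~\ref{lem:bertini}. Thus $\delta=O(q^{-T/220})$, which proves the bound. The conjecture follows because $\nu_0=\eta_m$ when $r=m$.
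\end{proof}

\section{Third method: line bundles on plane curves}\label{sec:third}

In this section $n=2$ and $u=m_d-r$.

\subsection{Reductions}

Counting products of curves of degrees $i$ and $j-i$, and using Lemma~\ref{lem:W}, we see that a proportion $O(jq^{1-j})$ of the nonzero forms in $S_j$ are geometrically reducible. For a subspace $V\subseteq S_j$, summing Lemma~\ref{lem:points}(a) and \eqref{eq:weil} over the forms in $V$ gives
\begin{equation}\label{eq:first}
\EE\,\#(V\cap I_j(P))\leq1+\frac{\#V}{Q}\Big(1+j^2Q^{-1/2}+O\big([S_j:V]\,j^2q^{1-j}\big)\Big),
\end{equation}
with an absolute implied constant.

To prove Theorem~\ref{thm:plane}, take any sequence of parameters with $r\to\infty$. We may pass to subsequences, and by Lemma~\ref{lem:large-d} we may assume $d<r$. If $q\to\infty$ or $|u|\to\infty$, then \eqref{eq:first} with $V=S_d$ and Markov's inequality show that $h_d(P)=\max(u,0)$ with probability $1-o(1)$. The same holds for a random linear map, so $\delta\to0$.

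We may therefore fix $q$ and $u$ and let $d\to\infty$. Implied constants may now depend on $q$ and $u$. By \eqref{eq:first}, $\sum_kq^k\mu_k=O(1)$. Since $\delta=2\sum_k\max(\mu_k-\nu_k,0)$, by \eqref{eq:nu} it suffices to prove
\begin{equation}\label{eq:goal}
\limsup_{d\to\infty}\mu_k\leq\frac{q^{-kl}\eta_\infty}{\eta_k\eta_l},\qquad l=k-u,
\end{equation}
for each $k\geq\max(u,0)$. Fix such a $k$.

Put $e=d+1$ and $g=\binom{e-1}2$, so that $r-g=2d+1-u$. Let $Y=\bP^2\setminus\{[0:0:1]\}$. The projection $\pi\colon Y\to\bP^1$ identifies $Y$ with the total space of $\cO(1)$, and $\#Y(\F_{q^s})=q^{2s}+q^s$. For a closed point $z$, write $q_z=q^{\deg z}$.

Let $\cF$ be the set of forms in $S_e$ in which $x_2^e$ has coefficient $1$. We identify them with the curves they define in $Y$. The geometrically irreducible forms make up a subset $\cC$ of relative size $1-O(eq^{-e})$. Note that $q^g\,\#\cF=q^{e^2+1}$.

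\subsection{Class numbers}

For $C\in\cC$, let $\Pic^0(C)$ be the group of degree zero line bundles on $C$. Define
\[
J(C)=\frac{\#\Pic^0(C)}{q^g},\qquad J_t(C)=\prod_{\substack{z\in Y\\ \deg z\leq t}}(1-q_z^{-2})\prod_{\substack{z\in C\\ \deg z\leq t}}(1-q_z^{-1})^{-1}.
\]

\begin{lemma}\label{lem:class}
For fixed $t\geq1$, the average of $|\log J(C)-\log J_t(C)|$ over $\cC$ is $O(tq^{-t/2})+o(1)$ as $d\to\infty$.
\end{lemma}

\begin{proof}
Put $a_s=\#C(\F_{q^s})-q^s-1$. Then
\[
\log J(C)=\sum_{s\geq1}\frac{a_s}{sq^s}.
\]
For a smooth curve this is the class number formula combined with the functional equation. In general, compare $C$ with its normalization $\widetilde C$. A singular point $z$ multiplies the class number by
\[
[\widetilde\cO_z^\times:\cO_z^\times]=[\widetilde\cO_z:\cO_z]\cdot\frac{\prod_{y\mid z}(1-q_y^{-1})}{1-q_z^{-1}}.
\]
The first factor accounts for the change in genus, and the second for the change in the $a_s$.

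Any $e+1$ geometric points impose independent conditions on $S_e$. So for $C$ uniform in $\cF$, the events $z\in C$, for $z\in Y$ of degree at most $e/2$, are pairwise independent with probabilities $q_z^{-1}$. For $s\leq e/2$, it follows that $a_s$ has mean $O(q^{s/2})$ and variance $O(sq^s)$. Hence the terms with $t<s\leq e/2$ contribute $O(q^{-t/2})$ on average. By \eqref{eq:weil}, the terms with $s>e/2$ contribute $O(e^2q^{-e/4})$.

Finally, both $\sum_{s\leq t}a_s/(sq^s)$ and $\log J_t(C)$ are sums of the quantities
\[
\big(\mathbf 1_{z\in C}\,q_z^{-j}-q_z^{-2j}\big)/j,\qquad z\in Y,\ j\geq1.
\]
The first sum is over $j\deg z\leq t$, and the second is over $\deg z\leq t$. As $Y$ has $O(q^{2i}/i)$ closed points of degree $i$, the average absolute difference is $O\big(\sum_{i\leq t}\sum_{j>t/i}q^{-i(j-1)}\big)$. In this sum $j\geq2$, so $i(j-1)>t/2$ and the total is $O(tq^{-t/2})$.
\end{proof}

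\subsection{From points to line bundles}

Consider the rank $e$ bundle
\[
\cE=\cO^{k}\oplus\cO(-1)^{e-k-l}\oplus\cO(-2)^{l}
\]
on $\bP^1$. For $C\in\cC$, let $N_\cE(C)$ be the number of line bundles $\cL$ on $C$ with $\pi_*\cL\cong\cE$.

\begin{lemma}\label{lem:transfer}
We have $\displaystyle\mu_k\leq\frac1{\#\cC}\sum_{C\in\cC}\frac{N_\cE(C)}{\#\Pic^0(C)}+o(1)$.
\end{lemma}

\begin{proof}
Let $V\subset S_e$ be the space of forms without an $x_2^e$ term. Call $P\in Y(L)$ \emph{typical} if $I_{d-1}(P)=0$ and $\ev_e(V)=L$. We have $\#S_{d-1}/Q\to0$ and $\#V/Q\to\infty$, so \eqref{eq:first} shows that a proportion $1-o(1)$ of the points are typical.

Consider the pairs $(C,P)$ with $C\in\cF$ and $P\in C(L)$. Each typical $P$ occurs in exactly $\#\cF/Q$ pairs. By \eqref{eq:weil}, each $C\in\cC$ occurs in $(1+o(1))Q$ pairs, and in all but $o(Q)$ of them $P$ is a smooth point of degree $r$. The curves outside $\cC$ account for $O(e^2q^{-e}Q\,\#\cF)$ pairs. Thus there are $(1+o(1))Q\,\#\cF$ pairs in all, and each of the following procedures is within $o(1)$, in total variation, of the uniform distribution on pairs:
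\begin{itemize}
\item choose a uniform typical $P$, then a uniform $C\in\cF$ through $P$;
\item choose a uniform $C\in\cC$, then a uniform smooth $P\in C(L)$ of degree $r$.
\end{itemize}

Take a pair that can arise in both ways. Let $Z$ be the closed point under $P$, and put $\cL=\cO_C(d)(-Z)$. We have $H^0(\cO_C(j))=S_j$ for $j<e$, and $H^1(\cO_C(j))=0$ for $j\geq e-2$. Therefore
\[
h^0(\cL)=h_d(P),\qquad\chi(\cL)=u,\qquad h^0(\cL(-1))=h^1(\cL(1))=0.
\]
The last two conditions force the summands of the rank $e$ bundle $\pi_*\cL$ to have degree $0$, $-1$, or $-2$. So $h_d(P)=k$ implies $\pi_*\cL\cong\cE$.

It remains to show that, for a proportion $1-o(1)$ of $C\in\cC$, the class of a uniform smooth closed point $Z$ of degree $r$ is within $o(1)$ of uniform in $\Pic^r(C)$. Let $\mathfrak c$ be the conductor divisor on $\widetilde C$. It has degree $2g-2g(\widetilde C)$, and $\Pic(C)$ is a quotient of the ray class group of $\widetilde C$ modulo $\mathfrak c$. Extend a nontrivial character of $\Pic^0(C)$ to a character $\psi$ of $\Pic(C)$ of finite order. By Weil's theorem \cite[Chapter 9]{Rosen}, the product $\prod_z(1-\psi(z)T^{\deg z})^{-1}$ over smooth closed points is a polynomial of degree at most $2g-2$ whose inverse roots have modulus at most $\sqrt q$.

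Taking logarithmic derivatives and discarding the points of degree less than $r$, we find that the average of $\psi(Z)$ is $O(e^2Q^{-1/2})$. By Cauchy--Schwarz and Parseval's identity, the distance of the class of $Z$ from uniform is
\[
O\big(e^2(\#\Pic^0(C)/Q)^{1/2}\big)=O\big(e^2q^{-d}J(C)^{1/2}\big).
\]
By Lemma~\ref{lem:class} with $t=1$, we have $J(C)\leq d$ for a proportion $1-o(1)$ of the curves.
\end{proof}

\subsection{Counting line bundles}

We use the spectral correspondence of Beauville, Narasimhan, and Ramanan \cite{BNR}, in the following elementary form. Since $\pi$ is affine, each $\phi\in\Hom(\cE,\cE(1))$ defines a coherent sheaf $\cL_\phi$ on $Y$ with $\pi_*\cL_\phi=\cE$, on which $x_2$ acts by $\phi$. Isomorphism classes of sheaves with direct image $\cE$ correspond to $\Aut(\cE)$-orbits of such $\phi$, and the stabilizer of $\phi$ is $\Aut(\cL_\phi)$.

A line bundle on a curve $C\in\cC$ determines $C$ and has automorphism group $\F_q^\times$. So each line bundle counted by some $N_\cE(C)$ arises from exactly $\#\Aut(\cE)/(q-1)$ maps $\phi$. We also have
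\begin{equation}\label{eq:sizes}
\#\Hom(\cE,\cE(1))=q^{2e^2},\qquad\#\Aut(\cE)=q^{e^2+kl}\eta_k\eta_l\eta_{e-k-l}.
\end{equation}
For a closed point $z\in Y$, let $\kappa_z(\phi)$ be the dimension of the fibre of $\cL_\phi$ at $z$ over the residue field $\F_{q_z}$.

\begin{lemma}\label{lem:local}
Fix finitely many closed points $z\in Y$ and integers $n_z\geq0$. For uniformly random $\phi$,
\[
\EE\prod_z\prod_{i=0}^{n_z-1}(q_z^{\kappa_z}-q_z^i)\longrightarrow1\qquad\text{as }d\to\infty.
\]
\end{lemma}

\begin{proof}
The product counts surjections from $\cL_\phi$ to the skyscraper sheaf with stalks $\F_{q_z}^{n_z}$. Let $\mathcal T$ be the direct image of that sheaf on $\bP^1$, and let $\tau$ be its dimension over $\F_q$. We are counting surjections $\sigma\colon\cE\to\mathcal T$ such that
\begin{equation}\label{eq:commute}
\sigma\phi=x_2\sigma\quad\text{in }\Hom(\cE,\mathcal T(1)).
\end{equation}
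Both $\Hom(\cE,\mathcal T)$ and $\Hom(\cE,\mathcal T(1))$ have $q^{e\tau}$ elements, and a proportion $1-o(1)$ of the maps $\sigma$ are surjective.

Fix a surjection $\sigma$ with kernel $\cK$. Since $\Ext^1(\cE,\cE(1))=0$, the linear map $\phi\mapsto\sigma\phi$ has cokernel $\Ext^1(\cE,\cK(1))$. So \eqref{eq:commute} has probability at most $q^{-e\tau}\,\#\Ext^1(\cE,\cK(1))$. If all summands of $\cK$ have degree at least $-2$, this group vanishes and the probability is exactly $q^{-e\tau}$. It suffices to show that the other surjections are rare and contribute $o(1)$.

The summands of $\cK$ have degree at most $0$, and $h^0(\cK)\leq k$ and $h^1(\cK)\leq l+\tau$. Hence $\cK$ is the sum of $e-O(1)$ copies of $\cO(-1)$ and a bundle from a finite list independent of $e$. Fix one type of $\cK$ whose summands of degree below $-2$ are $\cO(-j_1),\ldots,\cO(-j_b)$, with $b\geq1$, and put $s=\sum(j_i-2)$. Computing summand by summand gives
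\begin{gather*}
\dim\Hom(\cK,\cE)=e^2+e\tau+O(1),\qquad\dim\End(\cK)=e^2+es+O(1),\\
\dim\Ext^1(\cE,\cK(1))=e(s-b)+O(1).
\end{gather*}
Since $\cK$ has a bounded number of distinct summands, $\#\Aut(\cK)/\#\End(\cK)$ is bounded below. The number of surjections with kernel of this type is thus at most
\[
\#\Aut(\mathcal T)\,\frac{\#\Hom(\cK,\cE)}{\#\Aut(\cK)}=O(q^{e\tau-es}).
\]
They form a proportion $o(1)$ of all $\sigma$, and they contribute $O(q^{-eb})$ to the expectation.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:plane}]
Define $f_z(0)=1$, $f_z(1)=1-q_z^{-1}$, and $f_z(\kappa)=0$ for $\kappa\geq2$. By \eqref{eq:nu}, the mean of $f_z$ at the nullity of a large random square matrix over $\F_{q_z}$ tends to
\[
b_z=\Big(1+\frac{q_z^{-1}}{1-q_z^{-1}}\Big)\prod_{i\geq1}(1-q_z^{-i})=\prod_{i\geq2}(1-q_z^{-i}).
\]
Apply Lemma~\ref{lem:interp} with $q_z$ in place of $q$ and with $w=0$. It gives a linear combination $\Psi_z$ of $A_0,\ldots,A_M$ such that
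\[
0\leq f_z\leq\Psi_z\leq f_z+64q_z^{-\binom{M+1}2}A_M.
\]
For a large random square matrix, the mean of each $A_j$ tends to $1$. So the coefficients of $\Psi_z$ sum to at most $b_z+64q_z^{-\binom{M+1}2}$.

Fix $t$, and let products over $z$ run over the closed points of $Y$ of degree at most $t$. By Lemma~\ref{lem:local}, $\EE\prod_z\Psi_z(\kappa_z)$ tends to the product of these coefficient sums. Letting $M\to\infty$, we obtain
\begin{equation}\label{eq:local}
\limsup_{d\to\infty}\EE\prod_zf_z(\kappa_z)\leq\prod_zb_z.
\end{equation}

If $\cL_\phi$ is a line bundle on $C\in\cC$, then $\kappa_z=\mathbf 1_{z\in C}$, so $J_t(C)^{-1}=\prod_zf_z(\kappa_z)/(1-q_z^{-2})$. For all other $\phi$, this product is nonnegative. Combining \eqref{eq:sizes} and \eqref{eq:local} with $q^g\,\#\cC\sim q^{e^2+1}$ gives
\[
\limsup_{d\to\infty}\frac1{\#\cC}\sum_{C\in\cC}\frac{N_\cE(C)}{q^gJ_t(C)}\leq\frac{(1-q^{-1})q^{-kl}}{\eta_k\eta_l\eta_\infty}\prod_z\prod_{i\geq3}(1-q_z^{-i}).
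\]
From the zeta function of $Y$, the double product converges as $t\to\infty$ to
\[
\prod_{i\geq3}(1-q^{2-i})(1-q^{1-i})=\frac{\eta_\infty^2}{1-q^{-1}}.
\]
So the upper bound converges to the right side of \eqref{eq:goal}.

Let $\varepsilon>0$. By Lemma~\ref{lem:class}, if $t$ and then $d$ are large, we have $J_t(C)\leq(1+\varepsilon)J(C)$ for all but a proportion $\varepsilon$ of the curves. For the exceptional curves we use $N_\cE(C)\leq\#\Pic^0(C)$. Letting $d\to\infty$, then $t\to\infty$, and then $\varepsilon\to0$ in Lemma~\ref{lem:transfer} proves \eqref{eq:goal}.
\end{proof}

\section{The proportion in a fixed higher dimension}\label{sec:fixed}

When $n$ is fixed and $d$ is large, Poonen's original decoupling \cite{Poonen} gives access to $n-2$ moments. Related arguments appear in \cite{BK} and \cite[Section 6.1]{ALY}.

\begin{proposition}\label{prop:fixed}
Fix $q$, $n\geq3$, and $u\in\ZZ$. Then
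\[
\limsup_{d\to\infty}\delta(q,n,d,m_d-u)\leq64q^{-\binom{n-1}2}.
\]
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:compare} with $M=n-2$, it suffices to show that $\beta$ decays exponentially in $d$. As in Lemma~\ref{lem:bertini}, a tuple is good if, for each $k\leq n-2$, the Jacobian of $F_1,\ldots,F_k$ has rank $k$ at all but finitely many of their common zeros in $\bP^n$.

Fix $j\leq k\leq n-2$ and a standard affine chart with coordinates $t=(t_1,\ldots,t_n)$. Let $p$ be the characteristic and $D=\lfloor(d-1)/p\rfloor$. Add $H_l^p$ to each dehomogenized $F_l$, and also add $\sum_it_iG_i^p$ to $F_j$, where the $G_i$ and $H_l$ are independent uniform polynomials of degree at most $D$. This preserves the uniform distribution. On $\bA^{k-1}\times\bA^n$, with $\lambda_j=1$, impose in order the $n+k$ equations
\[
\sum_l\lambda_l\,\partial F_l/\partial t_i=0\quad(1\leq i\leq n),\qquad F_l=0\quad(1\leq l\leq k).
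\]
Each left side is a polynomial determined by the earlier choices, plus a fresh term $G_i^p$ or $H_l^p$.

At each stage the zero set has at most $d^{2n}$ components. On a component where some $t_i$ is nonconstant, the functions $1,t_i,\ldots,t_i^D$ are linearly independent. So the next equation vanishes identically there with probability at most $q^{-D-1}$. If this never happens, each equation lowers the largest dimension of a component on which $t$ is nonconstant, and no such component survives all $n+k$ equations. Summing over $j$, $k$, and the charts gives $\beta=O_n(d^{2n}q^{-D})$.
\end{proof}

For example, if $q=2$ and $n=8$, then for large $d$ and $r=m_d$ the proportion $\mu_0$ is within $10^{-4}$ of $\eta_\infty=0.28878\ldots$. We have not been able to remove the error term. The method of Section~\ref{sec:third} needs a curve through the orbit that has genus less than $r$ and on which $S_d$ cuts out a complete linear system, and we know of no such family of curves when $n\geq3$. Theorems~\ref{thm:large-n} and~\ref{thm:plane} nevertheless suggest the following.

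\begin{conjecture}
For every fixed $n\geq3$, we have $\delta(q,n,d,r)\to0$ as $r\to\infty$, uniformly in $q$ and $d$.
\end{conjecture}

The corresponding statement for $n=1$ is false. In that case every generator of $L$ gives a point satisfying \eqref{eq:generic}, so $\mu_0\to1$ when $r=m_d\to\infty$.

\end{document}
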